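\documentclass[11pt]{amsart}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\gl}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\QZ}{QZ}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Nn}{\mathbb N}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\CK}{\mathcal K}
\newcommand{\CR}{\mathcal R}
\newcommand{\CO}{\mathcal O}
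\newcommand{\CV}{\mathcal V}
\newcommand{\m}{\mathbf m}
\newcommand{\bk}{\mathbf k}
\newcommand{\g}{\mathfrak g}
\newcommand{\sub}{\subseteq}
\renewcommand{\phi}{\varphi}

\title[Semisimple groups in o-minimal fields with convex valuations]{Semisimple groups interpretable in o-minimal fields with convex valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the definably semisimple groups interpretable in an arbitrary $T$-convex valued field, and more generally in any expansion of an o-minimal field by externally definable sets. Modulo a finite normal subgroup, they are exactly the definable open subgroups of products $\aut(\g_1)\times\dots\times\aut(\g_r)$, where $\g_i$ is a semisimple Lie algebra over the residue field of a definable convex subring. This removes power boundedness from the real closed case of a theorem of Halevi, Hasson and Peterzil, and turns it into a characterization. We show that their decomposition into a $K$-linear and a $\bk$-linear factor holds if and only if $T$ is power bounded, and we list the interpretable definably simple groups.
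\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A group is \emph{definably semisimple} if all its definable normal abelian subgroups are finite. Halevi, Hasson and Peterzil studied such groups when they are interpretable in a power bounded $T$-convex, a $V$-minimal or a $p$-adically closed field $K$, with residue field $\bk$. They proved \cite[Theorem 10.3]{HHP} that, after dividing by a finite normal subgroup and passing to finite index, the group is the direct product of a $K$-linear group and a $\bk$-linear group.

Here we treat the real closed case with no assumption on the o-minimal theory $T$. Power boundedness excludes the theory of the real exponential field, and it is used throughout \cite{HHP}. It gives Hensel minimality, it makes the value group an ordered vector space, and it underlies the reduction of interpretable sets to the four sorts $K$, $\bk$, $\Gamma$ and $K/\CO$. Once exponentiation is available, infinitely many coarsenings of the valuation become definable, and each contributes a new residue field. Our main result says that these fields account for all the new semisimple groups.

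Let $\CR$ be an o-minimal expansion of a real closed field $K$. A subset of $K^n$ is \emph{externally definable} if it is the trace on $K^n$ of a set definable in an elementary extension of $\CR$. Convex subsets of $K$ are externally definable. So the following (Theorem \ref{T:main} below) covers all $T$-convex fields, and also expansions of $\CR$ by any number of convex valuation rings, $T$-convex or not. We count $K$ as a convex subring, with residue field $K$.

\begin{introtheorem}\label{T:intro}
Let $\CK$ be an expansion of $\CR$ by externally definable sets. For a group $G$ interpretable in $\CK$, the following are equivalent.
\begin{enumerate}
\item $G$ is definably semisimple.
\item There are distinct definable convex subrings $\CO_1,\dots,\CO_r$ of $K$, non-zero semisimple Lie algebras $\g_i$ over their residue fields, and a definable homomorphism
\[\phi:G\to\aut(\g_1)\times\dots\times\aut(\g_r)\]
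with finite kernel and open image.
\item Every solvable normal subgroup of $G$, definable or not, is finite.
\end{enumerate}
In $(2)$, $\ker\phi$ is the largest finite normal subgroup of $G$, and the rings $\CO_i$ are determined by $G$.
\end{introtheorem}

In a power bounded $T$-convex field the only definable convex subrings are $\CO$ and $K$, and we recover the decomposition of \cite{HHP} (Corollary \ref{C:Tconvex}). Even there the conclusion is stronger. The whole of $G/\ker\phi$ is embedded, its image is open, and the $K$-linear factor is definably semisimple, as was expected in \cite[Remark 10.4]{HHP}.

For every other $T$ the statement of \cite{HHP} is false. The additional residue fields are needed (Example \ref{E:field}), and even when they are allowed, $G$ need not be virtually a direct product of linear groups (Example \ref{E:product}). We also obtain the full list of interpretable definably simple groups (Corollary \ref{C:simple}).

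In the proof, the four sorts are replaced by all \emph{curves}, that is, densely ordered quotients of convex subsets of $K$. Every infinite interpretable group is locally a product of curves (Proposition \ref{P:top}). Each of these can be taken to be either an interval in $K/J$, for a convex subgroup $J$, or \emph{narrow} (Proposition \ref{P:chart}). The model for a narrow curve is the value group of a power bounded field. We do not classify narrow curves. Instead we show, by comparing slopes of o-minimal foliations, that they carry no infinite definable family of germs (Proposition \ref{P:rigid}). This gives an adjoint representation whose kernel is, up to finite index, the group of elements with open centralizer. The second main step, Proposition \ref{P:QZ}, produces an infinite normal abelian subgroup whenever that group is infinite.

\begin{remark}
No bound on the growth of definable functions is used. In particular we do not assume exponential boundedness (compare \cite{Trans}). The order, on the other hand, is used everywhere, and we prove nothing new about $V$-minimal or $p$-adically closed fields.
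\end{remark}

\noindent{\bf Previous work.}
For o-minimal structures, definably semisimple groups were described by Peterzil, Pillay and Starchenko \cite{PPS}, and the passage to $\aut(\g)$ at the end of our proof is theirs. Gismatullin, Halupczok and Macpherson \cite{GHM} classify the definably simple groups in the home sort of a $1$-h-minimal field. They ask for a description of the definably semisimple ones and point to open subgroups of products as the typical examples. Theorem \ref{T:intro} gives such a description for $T$-convex fields, imaginaries included. Our use of Prasad's theorems in Corollary \ref{C:simple} follows their idea.

The strategy of studying an interpretable group through a subset of maximal rank that embeds in a product of one-dimensional sorts comes from \cite{HHPgps,HHP,HHPinf}. Sections \ref{S:curves} and \ref{S:top} adapt to products of curves some familiar arguments of tame topology; see \cite{Pillay,MMS,EPR,SW,Johnson}. Our main outside tool is the honest definitions of Chernikov and Simon \cite{CS}.

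\section{Preliminaries and Notation}

\subsection{The setting}
We fix $\CR$ and $\CK$ as in Theorem \ref{T:intro}. \textbf{The word ``definable'' refers to $\CK^{eq}$, and ``$\CR$-definable'' to the o-minimal reduct. Parameters are allowed in both cases.} By Shelah's expansion theorem, every definable subset of $K^n$ is externally definable in $\CR$. Honest definitions then give the following.

\begin{fact}[{\cite[Corollary 1.10, Proposition 1.11]{CS}}]\label{F:honest}
For every definable $Z\sub K^n$ there is an $\CR$-definable family $\{\theta_b\}$ of subsets of $K^n$ such that every finite $Z_0\sub Z$ satisfies $Z_0\sub\theta_b\sub Z$ for some $b$.
\end{fact}

This is the only property of the expansion that we use. It passes to elementary extensions, since every definable set is a fiber of a $\emptyset$-definable one. \textbf{Except in Section \ref{S:main}, we therefore assume that $\CK$ is sufficiently saturated.} Then $Z_0$ may be countable, and definable choice in $\CR$ gives:
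\begin{itemize}
\item[(I)] If $Z\sub K^n\times K^m$ is definable and $A$ is a countable subset of its projection to $K^n$, then some $\CR$-definable partial function is defined on $A$ and has its graph inside $Z$.
\end{itemize}

If $Z\sub K$ has at least $N$ convex components, then so does some $\theta_b$. Hence the theory of $\CK$ is weakly o-minimal, as is well known. We often use this in the following form:
\begin{itemize}
\item[(W)] A definable subset of $K$ that contains infinitely many terms of a monotone sequence contains the convex hull of a tail of that sequence.
\end{itemize}
In particular, definable subgroups of $(K,+)$ are convex. Weakly o-minimal theories are dp-minimal \cite{DGL} and dp-rank is sub-additive \cite{KOU}, so definable sets have finite dp-rank. The Baldwin--Saxl lemma \cite[Lemma 1.3]{Poizat} has the following consequence.

\begin{fact}\label{F:BS}
Let $\{H_t\}$ be a definable family of subgroups of a definable group $G$, and let $Y\sub G$ be definable. If $Y$ meets finitely many right cosets of each $H_t$, then it meets finitely many right cosets of $\bigcap_tH_t$.
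\end{fact}
\begin{proof}
By saturation and Baldwin--Saxl, the number of cosets meeting $Y$ is bounded over all finite intersections of the $H_t$. A finite intersection attaining the maximum partitions $Y$ in the same way as $\bigcap_tH_t$.
\end{proof}

We write $g^x=x^{-1}gx$ and $[g,x]=g^{-1}g^x$.

\subsection{Rectangles and orders}

\begin{lemma}\label{L:rect}
Given a definable family $\{Z_t\}$ of subsets of $K^n$ and $r\in\Nn$, there is $m$ with the following property. For all $t$ and all $A_1,\dots,A_n\sub K$ of size at least $m$, there are $A_i'\sub A_i$ of size $r$ such that the rectangle $\prod_i[\min A_i',\max A_i']$ is contained in $Z_t$ or disjoint from it.
\end{lemma}
\begin{proof}
By the product Ramsey theorem and symmetry, we may assume $\prod A_i\sub Z_t$. Let $N$ bound the number of convex components of the fibers of $Z_t$ over $K^{n-1}$, and take $N$ successive blocks of $r$ points in $A_n$. Over each point of $\prod_{i<n}A_i$ the fiber contains the convex hull of some block. By Ramsey again, one such hull $I$ works on a large subproduct. Apply induction to $\{a:\{a\}\times I\sub Z_t\}$.
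\end{proof}

\begin{lemma}\label{L:order}
Every definable set has a definable linear order.
\end{lemma}
\begin{proof}
It suffices to order each definable family of subsets of $K^n$. We use induction on $n$, the case $n=0$ being trivial. View a member of the family as a function from $K$ to its slices in $K^{n-1}$, which are already ordered. Put $u\prec u'$ if there is $x$ such that $u(x)<u'(x)$ and $u\le u'$ on $(-\infty,x]$. This is a strict partial order, and it is total by weak o-minimality.
\end{proof}

Thus the domain of a definable finite-to-one map splits into finitely many definable sets on which the map is injective.

\subsection{Convex subgroups}
For a convex subgroup $J\ne K$ of $(K,+)$, let $\CO_J=\{c:cJ\sub J\}$. This is a convex subring, with maximal ideal $\m_J$ and residue field $\bk_J$. It does not change if $J$ is replaced by a \emph{homothetic} group $cJ$, $c\neq0$. We say that $J$ is of \emph{field type} if it is homothetic to the maximal ideal of a convex subring, which must then be $\CO_J$. For example, $\{0\}$ is of field type, with ring $K$.

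\begin{lemma}\label{L:nonfield}
If $J$ is not of field type and $r>J$, then there is $h$ with $J<h<r$ and $h^2/r\in J$. For $t=r/h$ we have $t>\CO_J$ and $tJ<r$.
\end{lemma}
\begin{proof}
Rescale so that $r=1$. If there is no such $h$, then $\{x:J<x\le1\}$ is closed under squaring, hence under products. Then $\{c:|c|\le 1\text{ or }1/c\notin J\}$ is a convex subring with maximal ideal $J$, a contradiction. For the last sentence, note that $h\in tJ\setminus J$ and $r\notin tJ$.
\end{proof}

We fix one representative in each homothety class of definable convex subgroups $J\neq K$, taking the maximal ideal in the classes of field type. We call these representatives \emph{types}.

\section{Curves and boxes}\label{S:curves}

\begin{definition}
A \emph{curve} is a non-empty quotient $D=I/E$ that is densely ordered without endpoints, where $I\sub K$ is definable and convex and $E$ is a definable equivalence relation with convex classes. A \emph{subcurve} is a non-empty open convex definable subset. An \emph{$n$-box} is a product of $n$ curves, its \emph{sides}, with the product topology. A \emph{sub-box} is a product of subcurves of the sides.
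\end{definition}

We write $[x]$ for the class of $x$, and freely evaluate maps defined on $D$ at elements of $I$. Two curves are \emph{isomorphic} if there is a definable monotone bijection between them. The next result is proved in the appendix.

\begin{proposition}\label{P:curves}
If $f$ is a definable map with infinite image on a subset of $K$, then the fibers of $f$ on some convex subset of its domain form a curve. Every infinite definable set contains a definable injective image of a curve, and $\CK^{eq}$ eliminates $\exists^\infty$.
\end{proposition}

By Lemma \ref{L:rect}, a definable subset of a box that contains a product of infinite sets contains a sub-box. In particular, when a box is covered by finitely many definable sets, one of them contains a sub-box. We use this without further comment.

\begin{lemma}\label{L:unif}
Let $B=\prod D_j$ be a box and $Z\sub B\times D_i$ a definable set. Suppose that for each $p\in B$ we have $(p,q)\in Z$ for all $q>p_i$ close enough to $p_i$. Then there are $q$ and a sub-box on which $p_i<q$ and $(p,q)\in Z$.
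\end{lemma}
\begin{proof}
Fix countably infinite $A_j\sub D_j$ for $j\ne i$. By saturation, choose $a_0<a_1<\dots<b_1<b_0$ in $D_i$ such that $(p,q)\in Z$ whenever $p_i=a_k<q<b_k$ and $p_j\in A_j$ for $j\neq i$. Take $q$ above all the $a_k$ and below all the $b_k$. The set of $p$ that work for $q$ contains a product of infinite sets.
\end{proof}

\begin{definition}
A definable map $f$ from a box to a curve is \emph{regular} if
\begin{enumerate}
\item it is induced by an $\CR$-definable $C^3$ function $F$, a \emph{lift} of $f$, whose partial derivatives of orders $1,2,3$ each have constant sign (possibly zero) over the box, and
\item in each variable, $f$ is either constant throughout or strictly monotone throughout.
\end{enumerate}
\end{definition}

By the intermediate value theorem for $F$, a regular map sends coordinate lines onto convex sets. So it is separately continuous and, being monotone in each variable, continuous. If it is strictly monotone in a variable, it maps each line in that direction isomorphically onto a subcurve.

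\begin{lemma}\label{L:regular}
Let $B$ be a box.
\begin{enumerate}
\item If a definable $Z\sub B\times K^m$ projects onto $B$, then there is an $\CR$-definable $F$ with $([x],F(x))\in Z$ for all $[x]$ in some sub-box.
\item Every definable map $f$ from $B$ to a curve is regular on a sub-box.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose in each side countably many pairwise inequivalent points. Apply (I) to their product and then Lemma \ref{L:rect} to the domain of the resulting function. This proves (1).

For (2), do the same with the graph of $f$, and apply Lemma \ref{L:rect} also to the set where $F$ is $C^3$ and to the sign conditions. On the resulting sub-box $f$ is monotone in each variable. Consider the set of $p$ such that $f$ is constant immediately to the right of $p$ in direction $i$. If its complement contains a sub-box, then $f$ is strictly monotone in $x_i$ there. Otherwise the set itself contains a sub-box, and Lemma \ref{L:unif} gives a sub-box on which $f$ is independent of $x_i$.
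\end{proof}

An $n$-box has dp-rank $n$, being both a product of $n$ infinite sets and an image of a subset of $K^n$.

\begin{lemma}\label{L:dim}
\begin{enumerate}
\item A definable subset $Y$ of an $n$-box with empty interior is a finite union of definable sets, on each of which some projection omitting one coordinate is injective. This holds uniformly in definable families.
\item Let $f$ be a definable injection of an $n$-box into an $N$-box. Then $N\geq n$, and there are a projection $\pi$ onto $n$ coordinates and a sub-box on which $\pi f$ is injective and has an image with non-empty interior.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $Y_0=Y$, and let $Y_i$ be the set of points of $Y_{i-1}$ that are interior to $Y_{i-1}$ on their line in direction $i$. The set $Y_{i-1}\setminus Y_i$ meets each such line in boundedly many points, so Lemma \ref{L:order} splits it as required. Suppose that $p\in Y_n$. Varying the coordinates of $p$ in the order $n,n-1,\dots,1$, we find inside $Y$ products of arbitrarily large finite sets. By Lemma \ref{L:rect}, $Y$ then contains a sub-box. So $Y_n=\emptyset$.

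(2) By (1), a definable subset of an $N$-box has interior if and only if it has dp-rank $N$. As long as $N>n$, (1) lets us omit a coordinate after passing to a sub-box.
\end{proof}

\section{Topology}\label{S:top}

In this section $G$ is an infinite definable group. We prove:

\begin{proposition}\label{P:top}
There is a Hausdorff group topology on $G$, with a definable basis, such that
\begin{enumerate}
\item some definable injection of a box into $G$ is a homeomorphism onto an open set, and
\item every definable map from a box into $G$ is continuous on a sub-box.
\end{enumerate}
\end{proposition}

Let $n\geq 1$ be maximal such that an $n$-box $X$ injects definably into $G$, and identify $X$ with its image. Call a definable subset of $G$ \emph{large} if an $n$-box injects definably into it.

\begin{lemma}\label{L:translate}
Let $U\sub G$ be large and let $f:Y\to G$ be a definable map on a box. Then $gf(Y')\sub U$ for some $g\in G$ and some sub-box $Y'$. The same holds with right translates.
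\end{lemma}
\begin{proof}
We may assume that $U$ is an $n$-box. Let $Z=\{(g,y):gf(y)\in U\}$, and identify $Z$ with the box $U\times Y$ via $(g,y)\mapsto(gf(y),y)$. Suppose that every fiber $Z_g\sub Y$ has empty interior. By Lemma \ref{L:dim}(1), for some $i$ the map $(g,y)\mapsto(g,(y_j)_{j\ne i})$ is injective on a sub-box of $U\times Y$. Fixing $y_j$ for $j\ne i$, we obtain an injection of an $(n+1)$-box into $G$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:top}]
Let $\CV=\{U^{-1}U:U\text{ large}\}$. Its members are symmetric and it is invariant under conjugation. By Lemma \ref{L:translate} it is a filter base, and the same filter is generated by letting $U$ range over products of open intervals in $X$.

Every large $U$ contains a left translate of a member of $\CV$. Indeed, the lemma gives sub-boxes $Y_1,Y_2\sub X$ with $gY_1^{-1}Y_2\sub U$, and then a sub-box $Y_3\sub Y_2$ with $Y_3h\sub Y_1$. So $gh^{-1}Y_3^{-1}Y_3\sub U$.

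Given a large $U$, now choose sub-boxes with $gY_1Y_2\sub U$, and then $y_iV_i\sub Y_i$ with $V_i\in\CV$. Since $gy_1y_2\in U$, we get $V_1^{y_2}V_2\sub U^{-1}U$. So $\CV$ is a neighborhood base at $e$ for a group topology, in which large sets have non-empty interior.

For (2), suppose that $f$ is discontinuous at each point of a sub-box. By saturation, there is a single $V\in\CV$ such that $f^{-1}(f(p)V)$ fails to be a neighborhood of $p$ for all $p$ in a product of countably infinite sets, hence for all $p$ in a sub-box. But Lemma \ref{L:translate} gives a smaller sub-box $Y'$ with $f(Y')^{-1}f(Y')\sub V$, a contradiction.

For (1), we may now assume that $X\to G$ is continuous. It suffices to find a sub-box at whose points all box neighborhoods are $G$-neighborhoods. Suppose there is none. Then, up to reversing an order, there is $i$ such that for all $p$ in a sub-box and all $q>p_i$ close to $p_i$, the set $\{x\in X:x_i<q\}$ is not a $G$-neighborhood of $p$. Lemma \ref{L:unif} gives a sub-box of $X$ with empty interior in $G$, although it is large. Finally, a locally Hausdorff topological group is Hausdorff.
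\end{proof}

A box as in (1) is a \emph{chart} of $G$. Translates and sub-boxes of charts are charts. By (2), definable homomorphisms are continuous. By (2) and Lemma \ref{L:regular}, every curve that injects definably into $G$ has a subcurve isomorphic to a subcurve of a side of a given chart.

\begin{lemma}\label{L:torsion}
For each $k\ge1$, all $u\ne e$ close enough to $e$ satisfy $u^k\ne e$.
\end{lemma}
\begin{proof}
Fix a definable linear order on $G$ and a chart $X$. By Lemma \ref{L:rect} there are finitely many sub-boxes $U_j\sub X$ such that, for every $u$, the truth value of $a<au$ is constant for $a$ in one of them. Pick $a_j\in U_j$. If $u\neq e$ is close to $e$, then $a_j,a_ju,\dots,a_ju^k\in U_j$ for all $j$. For some $j$ this sequence is strictly monotone.
\end{proof}

\section{Additive curves}

\begin{definition}
\begin{enumerate}
\item A curve is \emph{additive of type $J$} if it is a subcurve of $K/J$, where $J$ is a type. It is \emph{round} if each class $[x]$ is a coset $x+J_x$ of a convex subgroup.
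\item A definable set $Y$ is \emph{wide} if some definable partial map $K\to Y$ takes infinitely many values on $\Nn$. Otherwise it is \emph{narrow}.
\item A \emph{web} on a curve $D$ is a regular map $w:D\times Y\to W$, with $Y$ and $W$ curves, that is strictly increasing in both variables.
\end{enumerate}
\end{definition}

An infinite definable subset of an additive curve is wide, as witnessed by a map $n\mapsto[a+h/(n+1)]$ with $h\notin J$. Definable subsets of narrow sets are narrow. By (I), so are definable images of narrow curves. The purpose of this section is to prove:

\begin{proposition}\label{P:chart}
Every infinite definable group has a chart in which each side is either additive or a narrow curve with a web.
\end{proposition}

\begin{lemma}\label{L:convex}
Let $F$ be a lift of a strictly monotone regular map between round curves, with classes $x+J_x$ and $y+J'_y$. Then $F'(x)\neq 0$ and $F'(x)J_x=J'_{F(x)}$.
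\end{lemma}
\begin{proof}
Changing signs, assume that $F$ is increasing and convex. It maps $x+J_x$ onto $F(x)+J'_{F(x)}$. For $h\ge 0$ we have $F(x)-F(x-h)\le F'(x)h\le F(x+h)-F(x)$, which gives both inclusions.
\end{proof}

\begin{lemma}\label{L:round}
A wide curve has a subcurve isomorphic to a round curve.
\end{lemma}
\begin{proof}
By (I), wideness is witnessed by an $\CR$-definable function, which is continuous and strictly monotone on an interval containing a tail of $\Nn$. Pull the equivalence relation back along it, and call the result $\sim$. By (W) and saturation, $x\not\sim x+1$ on an interval of infinite length. After rescaling, $\sim$ is a relation on $[0,1]$ whose classes have diameter at most some infinitesimal $\epsilon$.

Suppose that for infinitely many rational $x$ there is $h$ with $x+h\sim x\not\sim x-2h$. By (I) and o-minimality, there is an $\CR$-definable such $h(x)$ on an interval with rational endpoints, which is $C^1$ with monotone derivative. As $|h|\le\epsilon$, the derivative $h'$ is infinitesimal on the middle third. Let $x$ be the midpoint. Then $h(u)/h(x)$ is infinitely close to $1$ whenever $|u-x|\le3|h(x)|$. So three iterations of $u\mapsto u+h(u)$ carry $x-2h(x)$ past $x$. This map preserves each class, so $x-2h(x)\sim x$, a contradiction.

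By (W), for all $x$ in some interval with rational endpoints, the convex set $[x]-x$ is closed under multiplication by $-2$. It is therefore a subgroup.
\end{proof}

\begin{lemma}\label{L:additive}
A round curve $D$ with a web has a subcurve isomorphic to an additive curve.
\end{lemma}
\begin{proof}
Near a point $(u_0,y_0)$, the maps $w(\cdot,y_0)$ and $w(u_0,\cdot)$ identify subcurves of $W$ and $Y$ with subcurves of $D$. So after shrinking we may assume that all three curves are round, and that $w$ has a lift $F$ in these coordinates. Fix $y$ and put $J=J_y$. Lemma \ref{L:convex} gives $F_x(x,y)J_x=F_y(x,y)J$. Thus $J_x=\rho(x)J$ for a positive continuous $\CR$-definable function $\rho$.

Choose inequivalent $a<b$ such that $\rho$ is $C^1$ with monotone derivative on $[a,b]$. By roundness, $b-a\notin J_x$ for all $x\in[a,b]$. Hence $\delta=(b-a)/(6\max_{[a,b]}\rho)$ is not in $J$. The function $h=\delta\rho$ satisfies $0<h\le(b-a)/6$, so $|h'|\le1/2$ on the middle third. If $x$ is the midpoint, it follows that $\rho(u)/\rho(x)\in[1/2,3/2]$ for $u\in[x,x+h(x)]$. So $J_u=J_x$ on this interval, and its endpoints are inequivalent because $h(x)\notin\rho(x)J$.
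\end{proof}

\begin{proof}[Proof of Proposition \ref{P:chart}]
Let $X=D_1\times\dots\times D_n$ be a chart. We shrink one side at a time. For a suitable $g$, the map $(x,y)\mapsto gxy$ sends a sub-box of $X\times X$ into $X$, and we may assume that its $i$-th coordinate is regular. An $n$-box does not inject into an $(n-1)$-box, so this coordinate depends on some coordinate of $x$ and on some coordinate of $y$. Fix all the other variables. We get a map $A\times Y\to D_i$ that is strictly monotone in both variables, and its restriction to a line identifies $A$ with a subcurve of $D_i$. After shrinking, and reversing orders if needed, this is a web on a subcurve of $D_i$. If that subcurve is narrow, we keep it. Otherwise we apply Lemmas \ref{L:round}, \ref{L:regular} and \ref{L:additive}.
\end{proof}

From now on, all charts are as in Proposition \ref{P:chart}.

\section{Narrow curves}

In an ordered vector space, a definable family of functions has only finitely many germs through a given point. This is what controls the value group in \cite[\S6]{HHP}. We show that it holds for every narrow curve with a web.

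\begin{proposition}\label{P:rigid}
Let $D'$ be a narrow curve with a web, and let $c\in D'$. Let $D$ be a curve, $d\in D$, and $g_s:D\to D'$ a definable family of maps with $g_s(x)\to c$ as $x\to d^+$. Then the $g_s$ have finitely many germs at $d^+$.
\end{proposition}

Fix the web $w:D'\times Y\to W$ and a lift $\Omega$ of it. The following lemma says that the graph of a function confined to one class cannot be as steep as level curves that cross classes.

\begin{lemma}\label{L:flow}
Let $A\sub K$ be a closed interval and $Z=I/E$ a curve. Let $\Theta$ be an $\CR$-definable function that is $C^1$ on $A\times I$, satisfies $\Theta_x>0$ and $\Theta_z>0$ there, and induces a map $\theta:A\times Z\to w(D'\times Y)$. Put $\xi=\Theta_x/\Theta_z$. Suppose that for each $z\in I$ there is an $\CR$-definable $C^1$ function $\zeta_z:A\to[z]$ with
\[\zeta_z'(x)\ge\xi(x,\zeta_z(x))\qquad(x\in A).\]
Then $\theta(\cdot,z_0)$ is constant for every $z_0\in I$.
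\end{lemma}
\begin{proof}
Otherwise the convex set $\theta(A,z_0)$ has an interior point $t_0=w(u_0,y_0)$. For $u$ near $u_0$ let $y(u)$ solve $w(u,y(u))=t_0$. The map $w(u,y_0)\mapsto w(u_0,y(u))$ is strictly decreasing near $t_0$, fixes $t_0$ and is continuous there. Lift it on a subcurve near $t_0$, and conjugate the lift by $\Theta(\cdot,z_0)$. We obtain an $\CR$-definable $C^1$ map $\sigma$ from a subinterval of $A$ into $A$, with $\sigma'<0$, and points $a_0<a_1<\cdots$ such that $\theta(a_i,z_0)$ is strictly increasing and $\theta(\sigma a_i,z_0)$ is strictly decreasing.

Each $\theta(x,\cdot)$ is monotone with convex image, hence continuous. By saturation, the same strict inequalities hold for all $[z]$ in a neighborhood of $[z_0]$. Fix such a $z$ and put
\[\kappa(x,v)=\xi(x,v)+\sigma'(x)\,\xi(\sigma x,v).\]
Since $\zeta_z$ stays in $[z]$, the function $\Theta(\sigma x,\zeta_z(x))$ strictly decreases along $(a_i)$ and the function $\Theta(x,\zeta_z(\sigma x))$ strictly increases. By o-minimality, for all large $i$ their derivatives at $x=a_i$ are negative and positive, respectively. At these points,
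\begin{align*}
\kappa(x,\zeta_z(x))&\le\zeta_z'(x)+\sigma'(x)\,\xi(\sigma x,\zeta_z(x))<0,\\
\kappa(x,\zeta_z(\sigma x))&\ge\xi(x,\zeta_z(\sigma x))+\sigma'(x)\,\zeta_z'(\sigma x)>0.
\end{align*}
So $\kappa(a_i,\cdot)$ takes both signs on $[z]$ for all large $i$. This applies to any finite number of classes $[z]$ at once. Hence the number of sign changes of $\kappa(x,\cdot)$ is unbounded, contradicting o-minimality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:rigid}]
Suppose that the definable set of germs is infinite. By Proposition \ref{P:curves} and Lemma \ref{L:regular}(1), we may assume that $s$ ranges over an interval of $K$ and that $s_0<s_1<\cdots$ give distinct germs. By weak o-minimality, maps with distinct germs differ at all points close to $d^+$. Fix representatives $y_0<y_1<\cdots$ of distinct points of $Y$.

We choose representatives $x_0>x_1>\cdots$ of points of $D$ above $d$ such that, for all $k\ne k'$, $i<j$ and $l^-<l<l^+$:
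\begin{itemize}
\item[(a)] $g_{s_k}(x_i)\ne g_{s_{k'}}(x_i)$;
\item[(b)] there is $y'\in Y$ with $[y_{l^-}]<y'<[y_{l^+}]$ such that
\[w(g_{s_k}(x_j),y')=w(g_{s_k}(x_i),y_l)\quad\text{and}\quad w(g_{s_{k'}}(x_j),y')\ne w(g_{s_{k'}}(x_i),y_l).\]
\end{itemize}
This is done inductively, using saturation. Take each $x_i$ so close to $d$ that (a) holds and $t=w(g_{s_k}(x_i),y_l)$ lies strictly between $w(c,y_{l-1})$ and $w(c,y_{l+1})$. As $x_j\to d^+$, the equation in (b) has a solution $y'$, which tends to the solution of $w(c,y)=t$. So $w(g_{s_{k'}}(x_j),y')$ tends to $t$, and $t\neq w(g_{s_{k'}}(x_i),y_l)$ by (a).

By (I) there is an $\CR$-definable $P(s,x)$, defined at all $(s_k,x_i)$, with $[P(s,x)]=g_s(x)$. Put
\[\Phi^s(x,y)=\Omega(P(s,x),y),\qquad\rho(s,x,y)=\Phi^s_x/\Phi^s_y.\]
By Ramsey's theorem and saturation, we may assume that the three sequences are indexed by $\Zz$ and mutually indiscernible over the parameters of all these maps. By Lemma \ref{L:rect}, every condition over those parameters then has a constant truth value on the product of the three convex hulls. So on this product $P$ is defined, $C^2$ and monotone in each variable, and $\partial\rho/\partial s$ has constant sign.

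By (b) and monotonicity, the level curve of $\Phi^{s_k}$ through $(x_i,y_l)$ is a graph over $[x_j,x_i]$ that stays between $y_{l-1}$ and $y_{l+1}$, and $\Phi^{s_{k'}}$ is not constant on it. Hence $\partial\rho/\partial s\ne0$.

\begin{claim}
Possibly after reversing the indexing of $(s_k)$, there is $s^*$ between $s_1$ and $s_2$ such that, at all points $(x,y)=(x_i,y_l)$,
\begin{equation}\label{eq:star}
g_{s^*}(x)=g_{s_1}(x)\quad\text{and}\quad|\rho(s^*,x,y)-\rho(s_1,x,y)|\ge|\rho(s_1,x,y)-\rho(s_0,x,y)|.
\end{equation}
\end{claim}
\begin{proof}
Fix $i,l$ and put $\lambda_k=\rho(s_k,x_i,y_l)$. Reversing the indexing if needed, assume $|\lambda_2-\lambda_1|\ge|\lambda_1-\lambda_0|$. This does not depend on $i,l$. By indiscernibility, $|\lambda_k-\lambda_0|$ at least doubles at each step. Let $s(i,l)$ be the point between $s_1$ and $s_2$ where $\rho(\cdot,x_i,y_l)$ equals $2\lambda_1-\lambda_0$.

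Fix $j$ and define $h(t)=g_s(x_j)$, where $\rho(s,x_i,y_l)=\lambda_0+t$. This is a monotone map into $D'$. Suppose that $g_{s(i,l)}(x_j)\ne g_{s_1}(x_j)$. By indiscernibility, $h(2t)\ne h(t)$ for all $t=\lambda_k-\lambda_0$ with $k\ge1$. By (W), there is $a$ such that this holds for all $t=2^na$, $n\in\Nn$. Then $n\mapsto h(na)$ takes infinitely many values, contradicting the narrowness of $D'$.

So $g_{s(i,l)}(x_j)=g_{s_1}(x_j)$ for all $i,l,j$. Any finitely many instances of (\ref{eq:star}) are therefore satisfied by the relevant $s(i,l)$ farthest from $s_1$. Saturation gives $s^*$.
\end{proof}

By Lemma \ref{L:rect}, (\ref{eq:star}) holds on a rectangle $A\times[y_{l^-},y_{l^+}]$, where $A=[x_j,x_i]$, $i<j$ and $l^-<l<l^+$. Write $\Phi^0,\Phi^1,\Phi^*$ and $\rho_0,\rho_1,\rho_*$ for the functions attached to $s_0,s_1,s^*$, and put $z_0=\Phi^1(x_i,y_l)$. On the rectangle, $\Phi^1$ and $\Phi^*$ induce the same map to $W$. By (b), monotonicity and the intermediate value theorem, there is a subcurve $Z\ni[z_0]$ of $W$ such that, for $x\in A$ and $[z]\in Z$, each of the equations $\Phi^1(x,y)=z$ and $\Phi^*(x,y)=z$ has a unique solution $y\in(y_{l^-},y_{l^+})$. Define
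\begin{align*}
\Theta(x,z)&=\Phi^0(x,y),\quad\text{where }\Phi^1(x,y)=z,\\
\zeta_z(x)&=\Phi^1(x,y),\quad\text{where }\Phi^*(x,y)=z.
\end{align*}
Then $\zeta_z(A)\sub[z]$. Since $w$ is strictly increasing in $y$, the function $\Theta$ induces a map $\theta$ on $A\times Z$. By (b), $\theta(\cdot,z_0)$ is not constant. The chain rule gives $\Theta_z>0$ and, at the point $(x,y)$ with $\Phi^*(x,y)=z$,
\[\frac{\Theta_x}{\Theta_z}(x,\zeta_z(x))=\Phi^1_y\cdot(\rho_0-\rho_1),\qquad\zeta_z'(x)=\Phi^1_y\cdot(\rho_1-\rho_*).\]
These two quantities have the same constant non-zero sign, which we make positive by replacing $x$ with $-x$ if necessary. By (\ref{eq:star}), the second is at least the first. This contradicts Lemma \ref{L:flow}.
\end{proof}

\begin{corollary}\label{C:rigid}
Let $G$ be an infinite definable group, $D$ a narrow curve and $d\in D$. A definable family of maps $f_s:D\to G$ with $f_s(x)\to e$ as $x\to d^+$ has finitely many germs at $d^+$.
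\end{corollary}
\begin{proof}
Use a chart around $e$. An additive coordinate of $f_s$ has narrow, hence finite, image, so its germ is the constant given by $e$. For the narrow coordinates apply Proposition \ref{P:rigid}.
\end{proof}

\section{The adjoint representation}

Call a box \emph{standard} if each side is additive or narrow. Its \emph{blocks} are the product of its narrow sides and, for each type $J$, the product of its sides of type $J$. If $J$ is of field type then $\bk_J$ is a subcurve of $K/J$, and $K/J$ is locally a translate of it.

\begin{definition}
A continuous definable map between open subsets of standard boxes is \emph{smooth} if, near each point $p$, it is a product of maps between corresponding blocks, and its component $f$ of type $J$ is
\begin{enumerate}
\item differentiable with respect to the ordered field $\bk_J$, if $J$ is of field type;
\item of the form $f(x)=f(p)+L(x-p)$, with $L$ a matrix over $\CO_J$, otherwise.
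\end{enumerate}
\end{definition}

For $c\in\CO_J$, multiplication by $c$ vanishes near $0$ in $K/J$ if and only if $c\in\m_J$. So in case (2) the residue of $L$ is well defined. Thus a smooth map has a \emph{differential} at each point, consisting of one matrix over $\bk_J$ for each $J$. The narrow block is ignored. Smooth maps are closed under composition, and the chain rule holds.

\begin{lemma}\label{L:smooth}
A definable map between standard boxes is smooth on a sub-box. If a coordinate function is regular and depends on an additive variable, then its target is additive of the same type, and the corresponding entry of the differential is non-zero on a sub-box.
\end{lemma}
\begin{proof}
Let $f$ be a coordinate function, which we may assume regular, with lift $F$. If $f$ depends on $x_i$, then the $i$-th side is isomorphic to a subcurve of the target. So the two are both narrow or both additive. In the latter case Lemma \ref{L:convex} shows that they have the same type $J$ and that $F_{x_i}$ takes values in $\CO_J^\times$.

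Suppose that the target has type $J$, and fix the variables on which $f$ does not depend. In the remaining ones take a closed cube of side $r>J$, and let $M\in\CO_J$ be the maximum of the $|F_{x_i}|$ on it. The second derivatives have constant sign and are monotone in each variable, so they are bounded by $6M/r$ on the concentric cube of side $r/3$. There Taylor's formula gives, for some $N\in\Nn$,
\[|F(x+h)-F(x)-dF_x(h)|\le NM|h|^2/r.\]
If $J$ is of field type, take $r\le1$. Then $r\in\CO_J^\times$, and the inequality reduces to differentiability over $\bk_J$. Otherwise, by Lemma \ref{L:nonfield}, the right-hand side lies in $J$ for all $[h]$ near $0$.
\end{proof}

\begin{lemma}\label{L:Lie}
An infinite definable group $G$ has a chart whose left translates form a smooth atlas. For this atlas the group operations are smooth, as are all definable homomorphisms from $G$ to itself or to a product of groups $\gl_N(\bk_J)$.
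\end{lemma}
\begin{proof}
Let $X$ be a chart. For a suitable $h$, the map $(x,y)\mapsto(x,hxy)$ is a homeomorphism between non-empty open subsets of $X\times X$. Both it and its inverse are smooth on dense open sets. So there is a sub-box $U\times V$ such that, for $x\in U$, left translation by $hx$ is smooth on $V$ with smooth inverse. Fix $a\in U$ and shrink $V$ so that $aVV^{-1}\sub U$. If $gV\cap V\neq\emptyset$ then $ag\in U$, so translation by $g=(ha)^{-1}(hag)$ is smooth on $V\cap g^{-1}V$. Hence the left translates of $V$ form a smooth atlas.

A homomorphism as in the statement is smooth near one point, hence everywhere by left translation. In particular conjugations are smooth, and so are right translations. Multiplication and inversion are smooth near one point, hence everywhere by translations.
\end{proof}

Let $n_J$ be the number of sides of type $J$ in the chart. Differentiating $x\mapsto gxg^{-1}$ at $e$ gives a definable homomorphism
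\[\Ad:G\to\prod_J\gl_{n_J}(\bk_J).\]
Borrowing a term from \cite{BM}, we call $\QZ(G)=\{g:C_G(g)\text{ is open}\}$ the \emph{quasi-center} of $G$. It is a definable normal subgroup, contained in $\ker\Ad$.

\begin{proposition}\label{P:kerAd}
$\QZ(G)$ has finite index in $\ker\Ad$.
\end{proposition}
\begin{proof}
Let $X=\prod D_j$ be the chart. For $p\in X$ and a narrow side $D_j$, let $p(x)$ be the point obtained from $p$ by changing its $j$-th coordinate to $x$. By Corollary \ref{C:rigid}, the germ of $p^{-1}p(x)$ at $p_j^+$ has finitely many conjugates. So its stabilizer under conjugation has finite index in $G$. By Fact \ref{F:BS}, so does the intersection $G_0$ of these stabilizers over all $p$ and $j$.

Let $g\in G_0\cap\ker\Ad$ and $\delta(x)=gxg^{-1}x^{-1}$. The fibers of $\delta$ are the left cosets of $C_G(g)$. Its differential vanishes at $e$, and hence everywhere, because $\delta(ax)=gag^{-1}\delta(x)a^{-1}$. Take a sub-box of $X$ that $\delta$ maps into a single chart, with regular coordinate functions. They do not depend on the additive variables, by Lemma \ref{L:smooth}. They do not depend on the narrow ones, since $g\in G_0$. So $\delta$ is constant on an open set, and $C_G(g)$ is open.
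\end{proof}

\begin{lemma}\label{L:immersion}
Let $\psi$ be a definable homomorphism with finite kernel from $G$ to a product of groups $\gl_N(\bk_J)$. Then all sides of the chart of $G$ are additive of field type, and the differential of $\psi$ at $e$ is injective.
\end{lemma}
\begin{proof}
The map $\psi$ is injective on a sub-box, and its target is contained in a box with sides of field type. Since it is smooth, the first assertion follows. By Lemma \ref{L:dim}(2), some coordinate projection of $\psi$ maps a sub-box injectively onto a set with interior. The inverse map is smooth somewhere. By the chain rule, the differential of $\psi$ is injective at some point, hence at $e$.
\end{proof}

\section{Groups with infinite quasi-center}

In \cite[\S7]{HHP}, normal abelian subgroups are found by extending homomorphisms between subgroups of $(K/\CO)^n$. That argument needs definable spherical completeness, which we do not have. We study instead how centralizers shrink along a one-parameter subgroup.

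\begin{proposition}\label{P:QZ}
If $\QZ(G)$ is infinite, then $G$ has an infinite definable normal abelian subgroup.
\end{proposition}

Put $C=\QZ(G)$, and give $C$ its own topology and chart. The inclusion $C\to G$ is continuous, so every element of $C$ has an open centralizer in $C$. If $Z(C)$ is infinite we are done. \textbf{For the rest of this section we assume that $Z(C)$ is finite.} Fact \ref{F:BS}, applied to the centralizers, then gives:
\begin{itemize}
\item[$(*)$] For every infinite definable $D\sub C$ there is $g\in C$ such that $\{g^x:x\in D\}$ is infinite.
\end{itemize}
We view each side of the chart as a coordinate line in $C$.

\begin{lemma}
All sides of the chart of $C$ are additive.
\end{lemma}
\begin{proof}
Otherwise, by $(*)$, some conjugacy class of $C$ contains an infinite narrow set, and so a narrow curve $D$. We may assume that $D\to C$ is continuous. Fix $g\in D$. For each $a\in C$ with $C_C(g)\sub C_C(a)$, the rule $f_a(g^x)=a^{-1}a^x$ defines a map $D\to C$, and these maps form a definable family. For $a=g^n$ we have $f_a(y)=g^{-n}y^n$, which tends to $e$ as $y\to g$. Since $C_C(g)$ is open, this equals $(g^{-1}y)^n$ for $y$ near $g$. By Lemma \ref{L:torsion}, distinct $n$ give distinct germs. This contradicts Corollary \ref{C:rigid}, applied to those $f_a$ that tend to $e$ at $g^+$.
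\end{proof}

Let $\CO$ be the smallest of the rings $\CO_{J'}$, where $J'$ ranges over the types of the sides of $C$.

\begin{lemma}\label{L:nofield}
The maximal ideal of $\CO$ is not the type of a side of $C$.
\end{lemma}
\begin{proof}
Suppose that it is. After translating and shrinking, that side $D$ is an interval in the residue field of $\CO$. By $(*)$, some map $x\mapsto g^x$ has infinite image on $D$. It is locally constant, as $C_C(g)$ is open. Apply Proposition \ref{P:curves} and compose with a translation and a coordinate of the chart. We obtain a type $J'$ of a side of $C$ and a convex or concave $\CR$-definable $C^1$ function $F$ on a convex subset of $\CO$, with two properties. It is not constant modulo $J'$, and for every $x$ there is $h\in\CO^\times$ with $F(x\pm h)-F(x)\in J'$.

By convexity, $F'(x)h\in J'$. Since $\CO\sub\CO_{J'}$, it follows that $F'(x)\CO\sub J'$ for all $x$. By the mean value theorem $F$ is constant modulo $J'$, a contradiction.
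\end{proof}

\begin{proof}[Proof of Proposition \ref{P:QZ}]
Let $J$ be the type of a side with $\CO_J=\CO$. It is not of field type, by Lemma \ref{L:nofield}. Center the chart at $e$. Multiplication is smooth and has identity $e$, so near $e$ the block of type $J$ is closed under multiplication, and multiplication on it is addition. By Lemma \ref{L:nonfield}, for some $t>\CO$ there is a definable homomorphism $\alpha:tJ\to C$ with kernel $J$.

By saturation, choose $\tau>\CO$ such that $\tau^n<t$ for all $n\in \Nn$, and such that $\tau\in\CO_{J'}$ for every type $J'$ of a side with $\CO_{J'}\ne\CO$. Put $L=\tau J$, so that $\alpha(L)$ is infinite. We show that $\alpha(L)$ commutes with each of its $G$-conjugates. This suffices. Indeed, the union $S$ of these conjugates is then an infinite normal commutative definable set, and $C_G(C_G(S))$ is the required subgroup.

Fix $g\in G$ and put $\beta(y)=\alpha(y)^g$. For positive $x\in tJ$ let
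\[W_x=\{y\in L:[\alpha(x),\beta(y)]=e\}.\]
Definable subgroups of $K$ are convex. So $W_x$ is a convex subgroup containing $J$. For the same reason, whatever commutes with $\alpha(x)$ commutes with $\alpha(x')$ for $|x'|\le x$, and likewise for $\beta$. In particular $W_x$ decreases as $x$ grows. Suppose towards a contradiction that $W_{x_0}\ne L$ for some positive $x_0\in L$.

\begin{claim}\label{Cl:type}
For $x\ge x_0$ in $tJ$, the group $W_x$ is homothetic to the type of a side of $C$, has ring $\CO$, and is not of field type.
\end{claim}
\begin{proof}
The map $y\mapsto\alpha(x)^{\beta(y)}$ embeds the curve $L/W_x$ into $C$. By Lemma \ref{L:convex}, $W_x$ is homothetic to the type $J'$ of a side. If $\CO_{J'}\ne\CO$, then $W_x\supseteq\tau W_x\supseteq\tau J=L$, which is false. Now apply Lemma \ref{L:nofield}.
\end{proof}

\begin{claim}\label{Cl:slope}
For $x\ge x_0$ in $tJ$ there is $x'\in(x/\tau^2,x)$ with $\sqrt{x'}\,W_{x'}\supsetneq\sqrt x\,W_x$.
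\end{claim}
\begin{proof}
Put $a=\alpha(x)$. The embedding $y\mapsto a^{\beta(y)}$ of $L/W_x$ is continuous at some point, hence everywhere, since conjugation is continuous. So $[a,\beta(y)]\to e$ as $y\to0$ in $L/W_x$. Fix $y_1\in L$ with $y_1>W_x$. The centralizers of $a$ and $\beta(y_1)$ are open, and $\tau W_x\supsetneq W_x$. We can therefore choose $y\in\tau W_x$ with $W_x<y\le y_1$ such that $z=[a,\beta(y)]$ commutes with $a$ and $\beta(y_1)$. Then $z$ also commutes with $b=\beta(y)$, so $[a^n,b]=z^n=[a,b^n]$ for all $n\in\Nn$.

Thus the definable condition $[\alpha(\mu x),b]=[a,\beta(\mu y)]$ holds for all $\mu\in\Nn$. By (W) it holds on some interval $[n,n+1]$. Expanding both sides at $\mu=n+\lambda$ gives
\[z^n[\alpha(\lambda x),b]=z^n[a,\beta(\lambda y)]^{b^n}\qquad(0<\lambda\le1).\]
So $y\in W_{\lambda x}$ if and only if $\lambda y\in W_x$.

By Claim \ref{Cl:type} and Lemma \ref{L:nonfield}, there is $h$ with $W_x<h<y$ and $h^2/y\in W_x$. Put $\lambda=(h/y)^2$ and $x'=\lambda x$. As $y/\tau\in W_x$, we have $\tau^{-2}<\lambda<1$. Since $\lambda y\in W_x$, we have $y\in W_{x'}$. So $\sqrt{x'}\,y=\sqrt x\,h$ lies in $\sqrt{x'}\,W_{x'}$ but not in $\sqrt x\,W_x$.
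\end{proof}

Let $x_i=\tau^{2i}x_0$. These points lie in $tJ$, and
\[\sqrt{x_{i+1}}\,W_{x_{i+1}}\supseteq\sqrt{x_i}\,\tau J\supsetneq\sqrt{x_i}\,W_{x_i}.\]
By Claim \ref{Cl:type}, infinitely many $W_{x_i}$ are homothetic to a single $J'$. By (I), there is a positive $\CR$-definable function $\rho$, defined at infinitely many $x_i$, with $W_x=\rho(x)J'$ on its domain. By o-minimality, $\sqrt x\,\rho(x)$ is defined and monotone on some $[x_i,x_{i+1}]$, and by the last display it is increasing there. This contradicts Claim \ref{Cl:slope} for $x=x_{i+1}$.
\end{proof}

\section{Definably semisimple groups}\label{S:main}

We now drop the assumption that $\CK$ is saturated. Residue fields of convex subrings are real closed, and linear groups over them carry the topology coming from the order. We write $\aut(\g)^0$ for the semialgebraic identity component of $\aut(\g)$.

\begin{theorem}\label{T:main}
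Let $\CK$ be an expansion of an o-minimal field $\CR$ by externally definable sets, and let $G$ be a definable group. The following are equivalent.
\begin{enumerate}
\item $G$ is definably semisimple.
\item There are distinct definable convex subrings $\CO_1,\dots,\CO_r$, non-zero semisimple Lie algebras $\g_i$ over their residue fields $\bk_i$, and a definable homomorphism $\phi:G\to\prod_i\aut(\g_i)$ with finite kernel and open image.
\item Every solvable normal subgroup of $G$ is finite.
\end{enumerate}
In $(2)$, $\ker\phi$ contains every finite or solvable normal subgroup of $G$. The $\CO_i$ are exactly the definable convex subrings whose residue field has an interval that injects definably into $G$.
\end{theorem}
\begin{proof}
For finite $G$ take $r=0$. So assume that $G$ is infinite. Clearly (3) implies (1).

$(1)\Rightarrow(2)$. Since $\CK^{eq}$ eliminates $\exists^\infty$, (1) is preserved in elementary extensions. Given the formulas and the size of the kernel, (2) is a first order property of the parameters. So we may assume that $\CK$ is saturated.

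By Propositions \ref{P:QZ} and \ref{P:kerAd}, $\ker\Ad$ is finite. By Lemma \ref{L:immersion}, all sides of the chart are of field type. Let $\CO_1,\dots,\CO_r$ be the corresponding rings and $\g_i=\bk_i^{n_i}$ the tangent spaces of the blocks at $e$. By the same lemma, the differential of $\Ad$ at $e$ consists of injective linear maps $\ad:\g_i\to\mathrm{End}(\g_i)$. Differentiate $\Ad(gxg^{-1})=\Ad(g)\Ad(x)\Ad(g)^{-1}$, first in $x$ and then in $g$. For $u,v\in\g_i$ we get
\[\ad(\Ad(g)v)=\Ad(g)\ad(v)\Ad(g)^{-1},\qquad\ad(\ad(u)v)=[\ad(u),\ad(v)].\]
As $\ad$ is injective, $[u,v]=\ad(u)v$ makes $\g_i$ a Lie algebra on which $G$ acts by automorphisms.

Suppose that some $\g_i$ is not semisimple. The last non-zero term $\mathfrak a$ of the derived series of its radical is a characteristic abelian ideal. Consider the action of $G$ on $\mathfrak a$, on $\g_i/\mathfrak a$ and on the $\g_j$ with $j\ne i$. Its differential vanishes on $\mathfrak a$, so by Lemma \ref{L:immersion} its kernel $S$ is infinite. The group $\Ad(S)$ is abelian, so $S$ has finite conjugacy classes. By Fact \ref{F:BS}, $Z(S)$ has finite index in $S$, contradicting (1).

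So each $\g_i$ is semisimple. All its derivations are inner, and $\aut(\g_i)$ is a semialgebraic manifold of dimension $n_i$ over $\bk_i$. Some sub-box of the chart is mapped injectively by $\Ad$ into a product of semialgebraic charts of these manifolds. By Lemma \ref{L:dim}(2) its image has interior. Hence $\Ad(G)$ is open.

$(2)\Rightarrow(3)$. Let $N\trianglelefteq G$ be finite or solvable. The projection of $\phi(G)$ to $\aut(\g_i)$ is open, so its Zariski closure contains the adjoint group $\mathbf H_i$ of $\g_i$. Hence the Zariski closure of the projection of $\phi(N)$ is normalized by $\mathbf H_i$. Its identity component is a connected solvable normal subgroup of $\mathbf H_i$, so it is trivial. The closure is therefore finite, and centralizes $\mathbf H_i$. An automorphism of $\g_i$ commuting with all $\ad(v)$ is trivial, so $N\sub\ker\phi$.

Finally, an interval of $\bk_i$ injects into $\phi(G)$, and hence into $G$ by Lemma \ref{L:order}. Conversely, if an interval of a residue field injects into $G$, then a subinterval injects into a product of powers of the $\bk_i$. By Lemma \ref{L:smooth}, applied in a saturated extension, its ring is one of the $\CO_i$.
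\end{proof}

We now specialize to a $T$-convex field $(\CR,\CO)$, with $\CO\neq K$ and residue field $\bk$. By \cite[Theorems A and B]{vdD}, the structure induced on $\bk$ is o-minimal, and so is that on the value group if $T$ is power bounded. In particular, every definable convex subring contains $\CO$.

\begin{corollary}\label{C:Tconvex}
Let $G$ be definably semisimple in a $T$-convex field, and let $N$ be its largest finite normal subgroup. Then $G/N$ has a finite index subgroup $H_{\bk}\times H'$, where both factors are definable, normal and definably semisimple, and
\begin{enumerate}
\item $H_\bk$ has finite index in $\aut(\g)$, for a semisimple Lie algebra $\g$ over $\bk$, possibly zero;
\item $H'$ is open in a product of groups $\aut(\g_i)$, with $\g_i$ semisimple over the residue field of a definable convex subring $\CO_i\supsetneq\CO$.
\end{enumerate}
If $T$ is power bounded, then $H'$ is open in $\aut(\g')$ for a semisimple Lie algebra $\g'$ over $K$.
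\end{corollary}
\begin{proof}
Identify $G/N$ with an open subgroup of $\aut(\g)\times A'$, where $\aut(\g)$ is the factor corresponding to $\CO$. Let $H_\bk$ and $H'$ be its intersections with the two factors. They are open in them, hence definably semisimple by the theorem. As $\bk$ is o-minimal, $H_\bk$ has finite index in $\aut(\g)$. Its preimage under the projection $G/N\to\aut(\g)$ is $H_\bk\times H'$. If $T$ is power bounded, the value group has no non-trivial proper definable convex subgroup, so $\CO_i\supsetneq\CO$ forces $\CO_i=K$.
\end{proof}

The next example shows that the conclusion of \cite[Theorem 10.3]{HHP} holds in a $T$-convex field only if $T$ is power bounded.

\begin{example}\label{E:field}
Suppose that $T$ is not power bounded. By Miller's dichotomy \cite{Miller}, $\CR$ defines an exponential function. Fix $a>\CO$ and let
\[\CO'=\{x:|x|\le\exp(ac)\text{ for some }c\in\CO\}.\]
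This definable convex subring contains $a$ but not $\exp(a^2)$, so $\CO\subsetneq\CO'\subsetneq K$. Let $\m'$ be its maximal ideal and $\bk'$ its residue field. The group $\PSL_2(\bk')$ is simple. If it had a decomposition as in \cite{HHP}, it would embed definably in some $\gl_n(K)$ or $\gl_n(\bk)$. But by Lemma \ref{L:smooth}, no interval of $\bk'$ injects definably into a power of $K$ or of $\bk$.
\end{example}

Nor can the open subgroup in Theorem \ref{T:main} be replaced by a direct product.

\begin{example}\label{E:product}
With the same notation, let
\[G=\{(g,h)\in\SL_2(\CO)\times\SL_2(\CO/\m'):g\text{ and }h\text{ have the same image in }\SL_2(\bk)\}.\]
It is open in $\SL_2(K)\times\SL_2(\bk')$, so it is definably semisimple. It contains the kernels $G_1$ and $G_2$ of reduction to $\SL_2(\bk)$ in the two factors, and these are torsion-free.

Let $H\trianglelefteq G$ be definable and, modulo a finite subgroup, definably linear over the residue field of a single definable convex subring. By Lemma \ref{L:smooth}, $H$ cannot contain both an interval of $K$ and an interval of $\bk'$. So for some $i$ the group $H\cap G_i$ is finite, hence trivial. Then $H$ centralizes $G_i$, so the $i$-th component of each element of $H$ is $\pm1$. Thus all such $H$ lie in the kernel of the surjection $G\to\PSL_2(\bk)$, and together they generate a subgroup of infinite index.
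\end{example}

We end with the \emph{definably simple} groups, those that are non-abelian and have no non-trivial proper definable normal subgroup. For an algebraic group $\mathbf H$ over a field $F$ of characteristic $0$, let $\mathbf H(F)^+$ be the subgroup generated by the unipotent elements.

\begin{fact}\label{F:Prasad}
Let $\g$ be a simple Lie algebra over a real closed field $F$, with adjoint group $\mathbf H$, and suppose that $A=\aut(\g)^0$ is unbounded.
\begin{enumerate}
\item \cite[\S6]{PPSlin} $A=\mathbf H(F)^+$, and this group is simple.
\item \cite{Prasad} If $F$ has a henselian valuation of rank one, then every subgroup of $\mathbf H(F)^+$ that is open and unbounded for this valuation equals $\mathbf H(F)^+$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{L:open}
Let $F$ be the residue field of a definable convex subring, $\g$ a simple Lie algebra over $F$, and $U$ a definable open subgroup of $A=\aut(\g)^0$. If $U$ is unbounded, or if $F$ has no proper definable convex subring, then $U=A$.
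\end{lemma}
\begin{proof}
Let $\gamma\in A$. Suppose first that $F$ has no proper definable convex subring, and so no non-trivial proper definable convex subgroup. Join $1$ to $\gamma$ by a semialgebraic path $p:[0,1]\to A$. By uniform continuity there is $\delta>0$ such that $p(s)U=p(s')U$ whenever $|s-s'|\le\delta$. If $p$ left $U$, the cut at which it first does so would have a non-trivial proper stabilizer in $(F,+)$. So $\gamma\in U$.

Now suppose that $U$ is unbounded. We may assume that $\CK$ is saturated. Let $U$ contain the $\epsilon$-ball around $1$, and let $F_0\sub F$ be a countable real closed field over which $\g$, $\gamma$ and $\epsilon$ are defined. Choose $g\in U$ such that the largest absolute value $t$ of an entry of $g^{\pm1}$ exceeds $F_0$. Let $V$ be the convex hull of $\Zz[t]$, and let $F_1\supseteq F_0(t)$ be a maximal subfield of $V$. Then $F_1$ is real closed and maps onto the residue field of $V$. The standard part $g_1\in A(F_1)$ of $g$ lies in $U$, since $g^{-1}g_1$ is within $\epsilon$ of $1$.

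The ring $V_1=\{x\in F_1:|x|^n<t\text{ for all }n\}$ is a henselian valuation ring of rank one containing $F_0$, and $U_1=U\cap A(F_1)$ is open. Suppose that $U_1$ is bounded. Then its elements have integral eigenvalues, so their traces lie in $V_1$. The matrix algebra spanned by $A$ is semisimple, so its trace form is non-degenerate. By Zariski density it has a basis in $U\cap A(F_0)$. Pairing with this basis shows that the entries of $g_1^{\pm1}$ lie in $V_1$, contradicting the choice of $t$. So $U_1$ is unbounded, and Fact \ref{F:Prasad} gives $\gamma\in A(F_1)=U_1$.
\end{proof}

\begin{corollary}\label{C:simple}
Let $\CK$ be as in Theorem \ref{T:main}. Up to definable isomorphism, the infinite definably simple groups in $\CK$ are exactly the groups $\aut(\g)^0$, where $\g$ is a simple Lie algebra over the residue field of a definable convex subring $\CO$, and either $\aut(\g)^0$ is unbounded or $\CO$ is the smallest definable convex subring of $K$.
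\end{corollary}
\begin{proof}
Let $G$ be infinite and definably simple. By Theorem \ref{T:main} it embeds as an open subgroup of $\prod\aut(\g_i)^0$. This is the direct product of the groups $\aut(\g)^0$ over the simple ideals $\g$ of the $\g_i$. As $G$ meets each factor in a non-trivial normal subgroup, there is just one factor $A$. Let $F$ be its field, the residue field of $\CO$.

If $\CO$ is the smallest definable convex subring, then $G=A$ by Lemma \ref{L:open}. Otherwise $F$ has a non-trivial definable convex valuation, so $G$ has a proper definable open congruence subgroup. If $G$ were bounded, the intersection of the conjugates of this subgroup would still be open, contradicting simplicity. So $G$ is unbounded, and again $G=A$.

Conversely, an unbounded $A=\aut(\g)^0$ is simple by Fact \ref{F:Prasad}. In the remaining case, let $N\ne1$ be a definable normal subgroup of $A$. The subspaces $(1-\gamma)\g$, for $\gamma\in N$, span a non-zero ideal, hence all of $\g$. So a suitable product of commutator maps $x\mapsto[\gamma,x]$ is a submersion at the identity, and $N$ is open. By Lemma \ref{L:open}, $N=A$.
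\end{proof}

\appendix
\section{Auxiliary results on convex equivalence relations}

We prove Proposition \ref{P:curves}, with $\CK$ again saturated. For power bounded $T$-convex fields, elimination of $\exists^\infty$ in $\CK^{eq}$ is proved in the appendix of \cite{HHP}. It can fail for weakly o-minimal fields in general; see \cite{HHPuf}, which studies this question.

\begin{lemma}\label{L:dense}
Let $E$ be a definable equivalence relation with convex classes on a convex subset of $K$. Then only finitely many classes have an immediate successor.
\end{lemma}
\begin{proof}
Otherwise, by weak o-minimality and saturation, there are consecutive classes $c_0<c_1<\cdots$. By (I) and (W), after dropping finitely many of them, there is an $\CR$-definable $f$ with $f(c_k)\sub c_{k+1}$ for all $k$. Let $\{\theta_b\}$ be the family given by Fact \ref{F:honest} for $E$, and put
\[S_b=\{x:(x,x')\in\theta_b\text{ for some }x'\text{ in the class immediately after }[x]\}.\]
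Take $m$ large compared with the number of convex components of the sets $S_b$, and fix $x_0\in c_0$. Let $Y$ be the $\CR$-definable set of those $y\in[x_0,f(x_0)]$ for which there is $b$ such that
\begin{itemize}
\item[(i)] $(f^k(x_0),f^k(y))\in\theta_b$ for all $k\le m$;
\item[(ii)] if $x\in[x_0,f^m(x_0)]$ and $(x,x'),(x',x'')\in\theta_b$, then $x''<f(x)$.
\end{itemize}
Every $y\ge x_0$ in $c_0$ belongs to $Y$, as witnessed by some $\theta_b\sub E$. If $y\in c_1$ satisfies (i), then $S_b$ contains $f^k(x_0)$ for all $k\leq m$. By the choice of $m$ it contains $c_k\cup c_{k+1}$ for some $0<k<m-1$, and this violates (ii). So $Y=c_0\cap[x_0,\infty)$, and $c_0$ has a supremum in $K$.

The same applies to each $c_k$. The definable set of suprema of classes therefore meets the convex set $\bigcup_kc_k$ in a countably infinite set. This contradicts weak o-minimality, as intervals are uncountable.
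\end{proof}

\begin{proof}[Proof of Proposition \ref{P:curves}]
Let $f$ have infinite image on a subset of $K$. The points lying in the first convex component of their fiber form a definable set. On one of its convex components, $f$ has convex fibers and infinite image. By Lemma \ref{L:dense}, the quotient contains a curve.

Next let $Y$ be an infinite definable set, the image of $Z\sub K^n$. If some slice of $Z$ with fixed first coordinate has infinite image, we find a curve by induction on $n$. Otherwise these images have bounded size. Order $Y$ by Lemma \ref{L:order}. For some $j$, the map sending $a\in K$ to the $j$-th element of the image of the slice over $a$ has infinite image, and the first paragraph applies.

Finally, in a definable family $\{Y_t\}$, the condition that $Y_t$ is infinite is type-definable. By the above it is also a union of definable conditions, each saying that an instance of a given formula injects a curve into $Y_t$. By compactness it is definable.
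\end{proof}

\end{document}
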